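\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\VV}{\mathrm{V}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
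\newcommand{\seq}[2]{\langle #1 \mid #2\rangle}
\newcommand{\Set}[2]{\{#1 \mid #2\}}
\newcommand{\code}[1]{{\prec}#1{\succ}}

\title[Weak compactness cardinals through direct coding]{Weak compactness cardinals for abstract logics through direct coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"ucke proved that all abstract logics have weak compactness cardinals exactly when $\Ord$ is essentially faint, and that they all have stationary classes of such cardinals exactly when $\Ord$ is essentially subtle. We give short direct proofs of both theorems, which use neither intermediate large cardinal notions nor $\Sigma_n$-correct models. The coding lemma behind these proofs also gives short proofs of his results that the first principle yields a proper class of inaccessible cardinals in $\HOD$, and that its conjunction with the absence of inaccessible cardinals is equiconsistent with a proper class of subtle cardinals.
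\end{abstract}

\maketitle

\section{Introduction}

Compactness theorems for extensions of first-order logic are often equivalent to strong axioms of infinity. Magidor \cite{Magidor} showed that second-order logic has a strong compactness cardinal precisely if there is an extendible cardinal, and Makowsky \cite{Makowsky} showed that all abstract logics have one precisely if Vop\v{e}nka's Principle holds.\footnote{Our base theory is $\ZFC$, classes are definable from set parameters, and \emph{inaccessible} means strongly inaccessible. The model-theoretic terms are defined in Section \ref{sec:logics}.}

This paper concerns \emph{weak compactness cardinals}, for which compactness at $\kappa$ is only required of theories of size $\kappa$. The matching combinatorial notion is due to Jensen and Kunen \cite{JK}. Let $\delta$ be an ordinal or $\Ord$. By a \emph{list} of length $\delta$, we mean a sequence $E=\seq{E_\alpha}{\alpha<\delta}$ in which each $E_\alpha$ is a non-empty set of subsets of $\alpha$. Ordinals $\alpha<\beta<\delta$ form a \emph{coherent pair} of $E$ if $A\cap\alpha\in E_\alpha$ for some $A\in E_\beta$. An infinite cardinal $\delta$ is \emph{subtle} if each list of length $\delta$ has a coherent pair in each closed unbounded subset of $\delta$. Such cardinals are inaccessible. The usual definition only mentions lists of singletons, which makes no difference by the Axiom of Choice. For $\delta=\Ord$, the statement about lists of singletons is the scheme ``\emph{$\Ord$ is subtle}''. Boney, Dimopoulos, Gitman and Magidor connected it with compactness:

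\begin{theorem}[{\cite[Theorem 5.3]{BDGM}}]\label{thm:BDGM}
Suppose that $\VV$ has a definable well-ordering. Then $\Ord$ is subtle if and only if the weak compactness cardinals of each abstract logic form a stationary class.
\end{theorem}

L\"ucke \cite{Luecke} removed the well-ordering from this result, and he also determined when each logic has at least one weak compactness cardinal. He used the following principles. The first comes from his work with Bagaria \cite{BL}, and the second adapts Matet's notion of a \emph{faint} cardinal \cite{Matet}.

\begin{definition}
\begin{enumerate}
\item \emph{$\Ord$ is essentially subtle} if each list of length $\Ord$ has a coherent pair in each closed unbounded class of ordinals.
\item \emph{$\Ord$ is essentially faint} if each list of length $\Ord$ has a coherent pair above each ordinal.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{Luecke}}]\label{thm:subtle}
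Over $\ZFC$, each of these schemes implies the other:
\begin{enumerate}
\item $\Ord$ is essentially subtle.
\item The weak compactness cardinals of each abstract logic form a stationary class.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{Luecke}}]\label{thm:faint}
Over $\ZFC$, each of these schemes implies the other:
\begin{enumerate}
\item $\Ord$ is essentially faint.
\item Each abstract logic has at least one weak compactness cardinal.
\end{enumerate}
\end{theorem}

The original proofs pass through large cardinals. For Theorem \ref{thm:faint}, L\"ucke introduces the \emph{$C^{(n)}$-weakly shrewd} cardinals, characterizes them by embeddings between submodels of $\Sigma_n$-correct structures, and shows that both schemes are equivalent to the existence of proper classes of these cardinals (see \cite[Lemma 3.3, Theorem 3.5, Lemmas 6.1 and 6.4]{Luecke}). His proof of Theorem \ref{thm:subtle} also needs the theory of \emph{$C^{(n)}$-strongly unfoldable} cardinals from \cite{BL}.

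We prove both theorems without this machinery, using one observation for each direction:
\begin{itemize}
\item Up to renaming, a sentence is given by a template from a fixed set and a short sequence of symbols. Hence, at every sufficiently large cardinal $\kappa$, a counterexample to weak compactness has a code that is a subset of $\kappa$. Two such codes cannot cohere, because the smaller theory would then be satisfiable.
\item A structure can carry a choice function for an initial segment of a list $E$ as a predicate. If $j$ is an embedding between two such structures, then $\crit(j)$ and $j(\crit(j))$ form a coherent pair of $E$, even if the two structures make different choices.
\end{itemize}
The complete proofs consist of Lemma \ref{lem:coding} and Section \ref{sec:compactness}. The proof of Theorem \ref{thm:faint} quotes no earlier result, and that of Theorem \ref{thm:subtle} quotes only the Kunen Inconsistency.

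In Section \ref{sec:separate}, which is not needed for these two theorems, we use Lemma \ref{lem:coding} to reprove the results of \cite{Luecke} on inaccessible cardinals. The first of them compares the two principles.

\begin{theorem}[{\cite[Theorem 1.7]{Luecke}}]\label{thm:HODsubtle}
Suppose that the subtle cardinals of $\HOD$ form a set. If $\Ord$ is essentially faint, then it is essentially subtle.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.14]{Luecke}}]\label{thm:equicon}
Each of these statements implies the other two:
\begin{enumerate}
\item\label{eq1} $\ZFC$ is consistent with a proper class of subtle cardinals.
\item\label{eq2} It is consistent with $\ZFC$ that $\Ord$ is essentially faint and no cardinal is inaccessible.
\item\label{eq3} Some consistent extension of $\ZFC$ by a single sentence proves that $\Ord$ is essentially faint and no cardinal is inaccessible.
\end{enumerate}
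\end{theorem}

\begin{theorem}[{\cite[Theorem 1.15]{Luecke}}]\label{thm:HODinacc}
The essential faintness of $\Ord$ implies that $\HOD$ has a proper class of inaccessible cardinals.
\end{theorem}

Only the proofs in this paper are new, and they have several ingredients from earlier work. The closest precedent is Theorem \ref{thm:BDGM}, and we claim no novelty for the idea of applying subtlety to a sequence of counterexamples. Obtaining embeddings from the compactness of a suitable logic goes back to \cite{Magidor} and \cite{Makowsky}. The theory that we use for this is essentially the one in \cite[Lemma 6.4]{Luecke}, where the Kunen Inconsistency is also used to place a critical point in a closed unbounded class. The proof of Theorem \ref{thm:HODsubtle} uses a variant of Todor\v{c}evi\'c's walks \cite{Todorcevic}, and the statement is an analog of Matet's theorem \cite{Matet} that a faint cardinal is subtle or a limit of subtle cardinals. The forcing for Theorem \ref{thm:equicon} is L\"ucke's, as is the use of permutations of its coordinates. We apply these permutations to names, so that no embeddings have to be lifted.

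\section{Coherent functions}\label{sec:coding}

We begin by passing from subsets of ordinals to functions on cardinals. Let $\code{\cdot,\ldots,\cdot}$ denote iterated G\"odel pairing, under which all infinite cardinals are closed. The treatment of non-cardinals below resembles that of singular ordinals in the proof of \cite[Theorem 3.5]{Luecke}.

\begin{lemma}\label{lem:coding}
Let $\nu$ be an infinite cardinal, let $S$ be a set with $|S|\leq\nu$, and let $D$ be a class of cardinals greater than $\nu$. Assume one of the following:
\begin{enumerate}
\item\label{case:faint} $\Ord$ is essentially faint and $D$ contains all cardinals greater than $\nu$.
\item\label{case:subtle} $\Ord$ is essentially subtle and $D$ is closed and unbounded in $\Ord$.
\item\label{case:set} $D$ is a closed unbounded subset of a subtle cardinal.
\end{enumerate}
Let $\seq{F_\kappa}{\kappa\in D}$ be a sequence in which each $F_\kappa$ is a non-empty set of functions from $\kappa$ to $S\times{}^{<\nu}\kappa$. Then there are $\alpha<\beta$ in $D$ and $f\in F_\beta$ with $f\rest\alpha\in F_\alpha$.
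\end{lemma}

\begin{proof}
Fix an injection $e:S\times\nu\to\nu$. For $f\in F_\kappa$, write $f(i)=\langle s_i,u_i\rangle$ and set
\[
A_f=\Set{\code{i,0,e(s_i,\dom u_i)}+1}{i<\kappa}\ \cup\ \Set{\code{i,1+k,u_i(k)}+1}{i<\kappa,\ k\in\dom u_i}.
\]
This is a set of successor ordinals below $\kappa$, and $A_g\subseteq A_f$ implies $g\subseteq f$. Define a list $E$ as follows:
\begin{itemize}
\item If $\alpha\in D$, then $E_\alpha=\Set{A_f}{f\in F_\alpha}$.
\item If $\alpha>\nu$ is not a cardinal, then $E_\alpha$ consists of the sets $\{0,|\alpha|\}\cup\Set{\code{i,k}+1}{i\lhd k}$, where $\lhd$ is a well-ordering of $|\alpha|$ of order-type $\alpha$.
\item In all other cases, $E_\alpha=\{\emptyset\}$.
\end{itemize}
It suffices to find a coherent pair of $E$ in $D$. In cases \eqref{case:subtle} and \eqref{case:set}, the assumption provides one.

In case \eqref{case:faint}, take $\nu<\alpha<\beta$ and $A\in E_\beta$ with $A\cap\alpha\in E_\alpha$. Suppose that $0\in A$. Then neither $\alpha$ nor $\beta$ is a cardinal. Since $|\alpha|\in A$ and $|\beta|$ is the only non-zero limit ordinal in $A$, we have $|\alpha|=|\beta|$. So $A=A\cap\alpha$, and the well-ordering coded by $A$ has both order-type $\alpha$ and order-type $\beta$, which is impossible. Hence $0\notin A$, and so $\alpha,\beta\in D$.
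\end{proof}

As a first application, we derive a fact that is known from \cite{BL}.

\begin{proposition}\label{prop:inacc}
If $\Ord$ is essentially subtle, then there is a proper class of inaccessible cardinals.
\end{proposition}

\begin{proof}
Otherwise, there is an infinite cardinal $\nu$ such that the class $D$ of strong limit cardinals above $\nu$ consists of singular cardinals. For $\kappa\in D$, let $F_\kappa$ consist of the functions $i\mapsto\langle 0,\langle\cof(\kappa),c(i)\rangle\rangle$, where $c:\kappa\to\kappa$ and $c[\cof(\kappa)]$ is cofinal in $\kappa$. Lemma \ref{lem:coding} gives $\alpha<\beta$ of the same cofinality $\mu$ and a function $c$ such that $c[\mu]$ is cofinal in both $\alpha$ and $\beta$, a contradiction.
\end{proof}

\section{Separating the two principles}\label{sec:separate}

We first show that a failure of essential subtlety can be turned into a failure of essential faintness, by filling the gaps of the closed unbounded class with counterexamples from $\HOD$.

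\begin{proof}[Proof of Theorem \ref{thm:HODsubtle}]
Fix an infinite cardinal $\nu$ above all subtle cardinals of $\HOD$. Assume that $\Ord$ is essentially faint, and that some list $E^\infty$ of length $\Ord$ has no coherent pair in a closed unbounded class $C^\infty$. For each cardinal $\delta>\nu$, let $\langle C^\delta,E^\delta\rangle$ be the least pair in the canonical well-ordering of $\HOD$ such that $C^\delta$ is closed and unbounded in $\delta$ and $E^\delta$ is a list of length $\delta$ without coherent pairs in $C^\delta$. We regard $\infty$ as greater than all ordinals.

Given a cardinal $\kappa>\nu$, start with $\delta_0=\infty$. As long as $\delta_n>\kappa$ and $\kappa\notin C^{\delta_n}$, let $\eta_n<\kappa$ be least with $C^{\delta_n}\cap[\eta_n,\kappa)=\emptyset$, and set
\[
\delta_{n+1}=|\min(C^{\delta_n}\setminus\eta_n)|.
\]
Then $\kappa\leq\delta_{n+1}<\delta_n$, so the process stops at some $m<\omega$. Put $u_\kappa=\seq{\eta_n}{n<m}$ and $\delta(\kappa)=\delta_m$. The displayed equation computes $\delta(\kappa)$ from $u_\kappa$ alone. There are two cases:
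\begin{itemize}
\item If $\delta(\kappa)=\kappa$, let $F_\kappa$ contain only the constant function on $\kappa$ with value $\langle 2,u_\kappa\rangle$.
\item Otherwise $\kappa\in C^{\delta(\kappa)}$. Let $F_\kappa$ consist of the functions $i\mapsto\langle\chi_A(i),u_\kappa\rangle$, where $\chi_A:\kappa\to 2$ is the characteristic function of some $A\in E^{\delta(\kappa)}_\kappa$.
\end{itemize}
Lemma \ref{lem:coding} gives cardinals $\nu<\alpha<\beta$ and $f\in F_\beta$ with $f\rest\alpha\in F_\alpha$. Then $u_\alpha=u_\beta$, so $\delta(\alpha)$ and $\delta(\beta)$ have a common value $\delta\geq\beta>\alpha$. Thus $\alpha$ falls under the second case, and the value $f(0)$ shows that $\beta$ does too. It follows that $\alpha$ and $\beta$ form a coherent pair of $E^\delta$ in $C^\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HODinacc}]
If $\HOD$ has a proper class of subtle cardinals, we are done. If not, then Theorem \ref{thm:HODsubtle} and Proposition \ref{prop:inacc} give a proper class of inaccessible cardinals, and these are also inaccessible in $\HOD$.
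\end{proof}

Let $\Add(\mu,\lambda)$ be the forcing with partial functions from $\lambda\times\mu$ to $2$ of size less than $\mu$. We call the elements of $\lambda$ its \emph{coordinates}. For regular $\mu$, it has the $(2^{<\mu})^+$-chain condition (see \cite[Lemma VII.6.10]{KunenBook}). If $\mu<\delta$, then $\Add(\mu,\delta)$ destroys the inaccessibility of $\delta$. The next lemma shows that definable lists nevertheless keep their coherent pairs.

\begin{lemma}\label{lem:forcing}
Let $\delta$ be subtle, let $\mu<\delta$ be an infinite regular cardinal, let $\QQQ$ be a partial order of size less than $\delta$, and let $H\times K$ be $(\QQQ\times\Add(\mu,\delta))$-generic over $\VV$. In $\VV[H\times K]$, each list $E$ of length $\delta$ that is definable from parameters in $\VV[H]$ has a coherent pair above each $\xi<\delta$.
\end{lemma}

\begin{proof}
Work in $\VV$ and write $\RRR_\lambda=\QQQ\times\Add(\mu,\lambda)$. An injection $u:\lambda\to\delta$ induces a map $\hat u:\RRR_\lambda\to\RRR_\delta$ that moves coordinates along $u$ and leaves the $\QQQ$-part unchanged. Fix a definition of $E$ and $\QQQ$-names for its parameters. Let $\dot E$ name the object so defined if this is a list of length $\delta$, and the constant list with value $\{\emptyset\}$ otherwise. If $\pi$ is a permutation of $\delta$, then the automorphism $\hat\pi$ fixes all $\QQQ$-names. Therefore $\Vdash\dot A\in\dot E_\kappa$ implies $\Vdash\hat\pi(\dot A)\in\dot E_\kappa$.

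Choose a cardinal $\lambda<\delta$ above $\xi$, $|\QQQ|$ and $2^\mu$. Antichains in $\RRR_\delta$ then have size at most $\lambda$. Let $S=\mathcal{P}(\RRR_\lambda)$ and $\nu=|S|$, so that $\lambda<\nu<\delta$, and let $D$ be the set of cardinals in $(\nu,\delta)$. For each $\kappa\in D$, the maximal principle gives a name
\[
\dot A_\kappa=\bigcup_{i<\kappa}\{\check\imath\}\times W^\kappa_i
\]
such that each $W^\kappa_i$ is an antichain and $\Vdash\dot A_\kappa\in\dot E_\kappa$. Each $W^\kappa_i$ involves at most $\lambda$ coordinates, so $\dot A_\kappa$ involves at most $\kappa$ coordinates. After applying a permutation of $\delta$, we may assume that they all lie below $\kappa$. For every $i<\kappa$, we can then choose a pair $f_\kappa(i)=\langle s,u\rangle$ such that $s\in S$, $u:\lambda\to\kappa$ is injective and $W^\kappa_i=\hat u[s]$.

Lemma \ref{lem:coding}, applied with $F_\kappa=\{f_\kappa\}$, gives $\alpha<\beta$ in $D$ with $f_\beta\rest\alpha=f_\alpha$. Then $W^\beta_i=W^\alpha_i$ for all $i<\alpha$, and hence $\Vdash\dot A_\beta\cap\check\alpha=\dot A_\alpha$.
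\end{proof}

We also use Easton's theorem (see \cite[Theorem 15.18]{Jech} and its proof). Assume the $\mathrm{GCH}$, and let $h$ be a non-decreasing cardinal-valued function on a class of infinite regular cardinals with $\cof(h(\mu))>\mu$ for all $\mu$ in its domain. Then the Easton support product of the orders $\Add(\mu,h(\mu))$ preserves $\ZFC$ and cofinalities, and it forces $2^\mu=h(\mu)$ for all such $\mu$.

\begin{proof}[Proof of Theorem \ref{thm:equicon}]
Clearly \eqref{eq3} implies \eqref{eq2}. In a model as in \eqref{eq2}, Proposition \ref{prop:inacc} and Theorem \ref{thm:HODsubtle} show that $\HOD$ has a proper class of subtle cardinals. So \eqref{eq2} implies \eqref{eq1}.

Now assume \eqref{eq1}. Let $\phi$ be the sentence saying that no cardinal is inaccessible and that the following holds:
\begin{itemize}
\item[$(*)$] For all sets $z$ and ordinals $\xi$, there is an ordinal $\delta$ such that each list of length $\delta$ that is ordinal definable from $z$ has a coherent pair above $\xi$.
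\end{itemize}
If a list of length $\Ord$ is definable from $z$, then its proper initial segments are ordinal definable from $z$. Hence $\ZFC+\phi$ proves that $\Ord$ is essentially faint, and it remains to find a model of $\ZFC+\phi$.

Start with a proper class of subtle cardinals. A counterexample to subtlety in $\LL$ is also one in $\VV$, so we may assume $\VV=\LL$. If there is an inaccessible limit of subtle cardinals, cut the universe off at the least one. Then no such limit remains. For subtle $\delta$, let $\mu_\delta$ be the least uncountable successor cardinal above all subtle cardinals smaller than $\delta$. We have $\mu_\delta<\delta<\mu_\varepsilon$ whenever $\delta<\varepsilon$ are subtle. Let $G$ be generic for the Easton support product $\PPP$ of the orders $\Add(\mu_\delta,\delta)$.

If $\kappa$ is inaccessible in $\VV$ and $\delta$ is the least subtle cardinal with $\delta\geq\kappa$, then $\mu_\delta<\kappa$, while $2^{\mu_\delta}=\delta$ in $\VV[G]$. Thus $\VV[G]$ has no inaccessible cardinals.

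To verify $(*)$, factor $\PPP$ at each subtle $\delta$ as $\PPP_{<\delta}\times\Add(\mu_\delta,\delta)\times\PPP_{>\delta}$. Given $z\in\VV[G]$ and $\xi$, choose a subtle $\delta>\xi$ with $z\in\VV[G_{<\delta}]$. The Easton product $\PPP_{>\delta}$ is ${\leq}\delta$-closed. In the $\ZFC$-model $\VV[G_{>\delta}]$, therefore, $\delta$ is still subtle and $\Add(\mu_\delta,\delta)$ is unchanged. Since $|\PPP_{<\delta}|<\delta$, we can apply Lemma \ref{lem:forcing} over this model with $\QQQ=\PPP_{<\delta}$. It shows that $\delta$ witnesses $(*)$ for $z$ and $\xi$ in $\VV[G]$.
\end{proof}

\section{Abstract logics}\label{sec:logics}

We use the framework of \cite{BDGM} and \cite[Section 5]{Luecke}. A \emph{language} is a set of constant symbols and of function and relation symbols of finite arity. Structures have non-empty sets as their domains. A \emph{renaming} $v$ of a language $\sigma$ into a language $\tau$ is a bijection between their symbols that preserves kinds and arities. It turns each $\sigma$-structure $N$ into a $\tau$-structure $v^*(N)$ with the same domain, in which $v(s)$ is interpreted as $s^N$.

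\begin{definition}\label{def:logic}
An \emph{abstract logic} is a class function $\calL$ that assigns a set $\calL(\tau)$ of \emph{sentences} to each language $\tau$, together with a class relation $\models$ between $\tau$-structures and elements of $\calL(\tau)$, subject to these requirements:
\begin{enumerate}
\item (Expansion) For each sublanguage $\sigma$ of $\tau$, we have $\calL(\sigma)\subseteq\calL(\tau)$, and each $\tau$-structure satisfies the same elements of $\calL(\sigma)$ as its $\sigma$-reduct.
\item (Isomorphism) Isomorphic structures satisfy the same sentences.
\item (Renaming) For each renaming $v$ of $\sigma$ into $\tau$, there is a unique bijection $v_*:\calL(\sigma)\to\calL(\tau)$ such that $N\models\psi$ is equivalent to $v^*(N)\models v_*(\psi)$ for all $\sigma$-structures $N$ and all $\psi\in\calL(\sigma)$.
\item (Occurrence) There is an infinite cardinal $o$ such that, for all $\tau$, each element of $\calL(\tau)$ lies in $\calL(\sigma)$ for a sublanguage $\sigma$ of $\tau$ with fewer than $o$ symbols.
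\end{enumerate}
\end{definition}

\begin{definition}
A theory $T\subseteq\calL(\tau)$ is \emph{satisfiable} if some $\tau$-structure satisfies all its members.\footnote{As in the proof of \cite[Lemma 6.1]{Luecke}, a theory and its subsets are read in the language in which the theory is given.} It is \emph{${<}\kappa$-satisfiable} if all its subsets of size less than $\kappa$ are satisfiable. We call an infinite cardinal $\kappa$ a \emph{weak compactness cardinal} for $\calL$ if ${<}\kappa$-satisfiability implies satisfiability for all theories of size $\kappa$.
\end{definition}

\begin{remark}\label{rem:unique}
Taken literally, the uniqueness of $v_*$ means that distinct sentences of a language are never equivalent. Our proofs work whether or not this is demanded. Lemma \ref{lem:forward} does not use uniqueness. In the logic of Lemma \ref{lem:embedding}, each sentence mentions finitely many symbols, recorded with their kinds and arities, and $v_*$ is substitution. To obtain literal uniqueness, replace each sentence by the set of equivalent sentences of least rank. The theory $T$ in that proof still has size $\kappa$ after this change, since its members $c\neq c_i$ are pairwise inequivalent.
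\end{remark}

\section{Weak compactness of abstract logics}\label{sec:compactness}

We now prove Theorems \ref{thm:subtle} and \ref{thm:faint}. The first lemma contains both forward implications.

\begin{lemma}\label{lem:forward}
Let $\calL$ be an abstract logic. The class of its weak compactness cardinals is unbounded if $\Ord$ is essentially faint, and stationary if $\Ord$ is essentially subtle.
\end{lemma}

\begin{proof}
Fix $o$ as in Definition \ref{def:logic}. Let $S$ be the set of pairs $\langle\sigma,\psi\rangle$ such that $\sigma$ is a language whose set of symbols is an ordinal less than $o$ and $\psi\in\calL(\sigma)$. Let $\nu$ be any cardinal with $\nu\geq o$ and $\nu\geq|S|$.

Call a function $f$ with values in $S\times{}^{<\nu}\Ord$ \emph{realizable} if there are a non-empty set $X$ and a function $a$ such that, for each value $\langle\langle\sigma,\psi\rangle,u\rangle$ of $f$, interpreting every symbol $s$ of $\sigma$ as $a(u(s))$ defines a $\sigma$-structure on $X$ that satisfies $\psi$. For a cardinal $\kappa>\nu$, let $F_\kappa$ be the set of functions $f:\kappa\to S\times{}^{<\nu}\kappa$ such that $f$ is not realizable, but $f\rest\gamma$ is realizable for all $\gamma<\kappa$.

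\begin{claim*}
If $\kappa>\nu$ is not a weak compactness cardinal for $\calL$, then $F_\kappa\neq\emptyset$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $\Set{\phi_i}{i<\kappa}\subseteq\calL(\tau)$ be ${<}\kappa$-satisfiable and not satisfiable. For each $i<\kappa$, choose a sublanguage $\tau_i$ of $\tau$ with fewer than $o$ symbols and $\phi_i\in\calL(\tau_i)$. Then choose $\langle\sigma_i,\psi_i\rangle\in S$ and a renaming $v_i$ of $\sigma_i$ into $\tau_i$ with $(v_i)_*(\psi_i)=\phi_i$. The languages $\tau_i$ have at most $\kappa$ symbols altogether, so there is an injection $b$ of these symbols into $\kappa$. Define
\[
f(i)=\langle\langle\sigma_i,\psi_i\rangle,\,b\circ v_i\rangle.
\]

Fix $\gamma\leq\kappa$. If $M$ is a model of $\Set{\phi_i}{i<\gamma}$, then Expansion and Renaming show that $f\rest\gamma$ is realized by the domain of $M$ and the function $a$ given by $a(b(t))=t^M$. Conversely, suppose that $X$ and $a$ realize $f\rest\gamma$. The same equation then assigns to each symbol $t$ of $\bigcup_{i<\gamma}\tau_i$ an interpretation $t^M$ on $X$ of the right kind and arity. Interpret the other symbols of $\tau$ arbitrarily. By Renaming and Expansion, the result is a model of $\Set{\phi_i}{i<\gamma}$. So $f\rest\gamma$ is realizable exactly if $\gamma<\kappa$, which means that $f\in F_\kappa$.
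\end{proof}

If $\nu<\alpha<\beta$ are cardinals and $f\in F_\beta$, then $f\rest\alpha$ is realizable and therefore not in $F_\alpha$. By the Claim, every class $D$ to which Lemma \ref{lem:coding} applies must thus contain a weak compactness cardinal for $\calL$. If $\Ord$ is essentially faint, let $D$ consist of all cardinals above $\nu$, and recall that $\nu$ can be arbitrarily large. If $\Ord$ is essentially subtle, let $D$ consist of the cardinals above $\nu$ in a given closed unbounded class.
\end{proof}

For the converse implications, we use compactness to produce embeddings. An elementary embedding $j$ between transitive $\in$-structures maps ordinals to ordinals and preserves their order. If it moves an ordinal, then $\crit(j)$ denotes the least one, and $j(\crit(j))>\crit(j)$.

\begin{lemma}\label{lem:embedding}
Let $\xi$ be an ordinal and let $\calK$ be a class of structures $\langle X,\in,R,P\rangle$, where $X$ is transitive, $R\subseteq X\times X$ and $P\subseteq X$. There is an abstract logic $\calL$ with the following property. If $\kappa$ is a weak compactness cardinal for $\calL$ and $M\in\calK$ has size $\kappa$ and contains $\kappa$ as an element, then there are $N\in\calK$ and an elementary embedding $j:M\to N$ with $\xi<\crit(j)\leq\kappa$.
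\end{lemma}

\begin{proof}
Let $\calL(\tau)$ consist of the first-order $\tau$-sentences and the following sentences, for all binary relation symbols $e,r$, unary relation symbols $p$ and constant symbols $d$ of $\tau$:
\begin{itemize}
\item $\Phi(e,r,p)$, which says that the domain, equipped with $e$, $r$ and $p$, is isomorphic to a member of $\calK$.
\item $\Psi_\eta(e,d)$ for each $\eta\leq\xi$, which says that $e$ well-orders the $e$-predecessors of $d$ in order-type $\eta$.
\end{itemize}
Each $\calL(\tau)$ is a set, and the truth of a sentence depends only on the isomorphism type of the reduct to the finitely many symbols in it. So this defines an abstract logic (see also Remark \ref{rem:unique}).

Let $\kappa$ and $M$ be as stated, and let $e,r,p$ be the symbols for the relations of $M$. Let $T$ consist of the first-order elementary diagram of $M$, written with constants $c_x$ for $x\in M$, together with
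\[
\{\Phi(e,r,p),\ e(c,c_\kappa)\}\ \cup\ \Set{\Psi_\eta(e,c_\eta)}{\eta\leq\min(\xi,\kappa)}\ \cup\ \Set{c\neq c_i}{i<\kappa},
\]
where $c$ is a new constant. Then $|T|=\kappa$. A subset of $T$ of smaller size omits $c\neq c_i$ for some $i<\kappa$, so it holds in $M$ when each $c_x$ is interpreted as $x$ and $c$ as $i$. Hence $T$ has a model. Because of $\Phi(e,r,p)$, we may take this model to be an expansion $N'$ of some $N\in\calK$.

The map $j(x)=c_x^{N'}$ is an elementary embedding of $M$ into $N$. It moves an ordinal less than or equal to $\kappa$, because $c^{N'}\in j(\kappa)\setminus j[\kappa]$. It fixes all $\eta\leq\min(\xi,\kappa)$, because $N'$ satisfies $\Psi_\eta(e,c_\eta)$. Therefore $\xi<\crit(j)\leq\kappa$.
\end{proof}

Given a list $E$ of length $\Ord$ and a class $C$ of ordinals, an \emph{$(E,C)$-structure} is a structure $M=\langle X,\in,R,C\cap X\rangle$ such that $X$ is transitive, $R\subseteq X\times X$ and
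\[
A^M_\alpha:=\Set{i<\alpha}{\langle i,\alpha\rangle\in R}\in E_\alpha
\]
for all ordinals $\alpha\in X$. By the Axiom of Choice, every non-empty transitive set is the domain of such a structure. If $j:M\to N$ is an elementary embedding between $(E,C)$-structures and $\alpha=\crit(j)$, then $j$ fixes every $i<\alpha$, and so
\begin{equation}\label{eq:cohere}
A^N_{j(\alpha)}\cap\alpha=A^M_\alpha.
\end{equation}
In particular, $\alpha$ and $j(\alpha)$ form a coherent pair of $E$.

\begin{proof}[Proof of Theorem \ref{thm:faint}]
Lemma \ref{lem:forward} gives the forward implication. For the converse, fix a list $E$ of length $\Ord$ and an ordinal $\xi$. Apply Lemma \ref{lem:embedding} to $\xi$ and the class of all $(E,\Ord)$-structures. Let $\kappa$ be a weak compactness cardinal for the resulting logic, and let $M$ be an $(E,\Ord)$-structure with domain $\kappa+1$. The lemma gives an elementary embedding of $M$ into an $(E,\Ord)$-structure with critical point above $\xi$. By \eqref{eq:cohere}, $E$ has a coherent pair above $\xi$.
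\end{proof}

For Theorem \ref{thm:subtle}, the critical point must also lie in a given closed unbounded class. Here we use the Kunen Inconsistency \cite{Kunen}: for every ordinal $\delta$, the identity is the only elementary embedding of $\VV_{\delta+2}$ into itself (see \cite[Corollary 23.14]{Kanamori}).

\begin{proof}[Proof of Theorem \ref{thm:subtle}]
Again, Lemma \ref{lem:forward} gives the forward implication. For the converse, fix a list $E$ of length $\Ord$ and a closed unbounded class $C$. Apply Lemma \ref{lem:embedding} to $\xi=\min(C)$ and the class $\calK$ of all $(E,C)$-structures with domain $\VV_\gamma\cup\{\gamma\}$ for some limit ordinal $\gamma$. By stationarity, the resulting logic has a weak compactness cardinal $\kappa$ that is a limit point of $C$ and satisfies $|\VV_\kappa|=\kappa$. Take $M\in\calK$ with domain $\VV_\kappa\cup\{\kappa\}$. We obtain $N\in\calK$, with domain $\VV_\gamma\cup\{\gamma\}$ say, and an elementary embedding $j:M\to N$ whose critical point $\alpha$ satisfies $\min(C)<\alpha\leq\kappa$. As $j$ sends the largest ordinal $\kappa$ of $M$ to the largest ordinal $\gamma$ of $N$, it restricts to an elementary embedding of $\VV_\kappa$ into $\VV_\gamma$.

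Suppose that $\alpha\notin C$. Then there are consecutive elements $\eta$ and $\delta$ of $C$ with $\eta<\alpha<\delta<\kappa$. Since $j$ fixes $\eta$ and both structures have a predicate for $C$, it also fixes $\delta$. So $j$ restricts to an elementary embedding of $\VV_{\delta+2}$ into itself that moves $\alpha$, contrary to Kunen's theorem.

Hence $\alpha\in C$, and $j(\alpha)\in C$ by elementarity. By \eqref{eq:cohere}, these two ordinals form a coherent pair of $E$ in $C$.
\end{proof}

\section{Open questions}

We close with a problem from \cite{Luecke} that the above method does not settle. An uncountable cardinal $\kappa$ is a \emph{weak L\"owenheim--Skolem--Tarski number} for $\calL$ if each structure of size $\kappa$, in a language with fewer than $\kappa$ symbols, has a substructure of smaller size that satisfies the same $\calL$-sentences.

\begin{question}[{\cite[Section 7]{Luecke}}]
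If $\Ord$ is essentially faint, must each abstract logic have a weak L\"owenheim--Skolem--Tarski number?
\end{question}

The functions in the proof of Lemma \ref{lem:forward} describe only $\kappa$ sentences. The complete theory of a structure in a language of size $\lambda<\kappa$ can have $\lambda^{<o}$ members, and this number may exceed $\kappa$.

\begin{thebibliography}{99}

\bibitem{BL}
Joan Bagaria and Philipp L\"ucke, \emph{Patterns of structural reflection in the large-cardinal hierarchy}, Trans. Amer. Math. Soc. \textbf{377} (2024), no.~5, 3397--3447.

\bibitem{BDGM}
Will Boney, Stamatis Dimopoulos, Victoria Gitman, and Menachem Magidor, \emph{Model theoretic characterizations of large cardinals revisited}, Trans. Amer. Math. Soc. \textbf{377} (2024), no.~10, 6827--6861.

\bibitem{Jech}
Thomas Jech, \emph{Set theory}, third millennium ed., Springer-Verlag, Berlin, 2003.

\bibitem{JK}
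Ronald B. Jensen and Kenneth Kunen, \emph{Some combinatorial properties of $L$ and $V$}, handwritten notes, 1969.

\bibitem{Kanamori}
Akihiro Kanamori, \emph{The higher infinite}, second ed., Springer-Verlag, Berlin, 2003.

\bibitem{Kunen}
Kenneth Kunen, \emph{Elementary embeddings and infinitary combinatorics}, J. Symbolic Logic \textbf{36} (1971), 407--413.

\bibitem{KunenBook}
Kenneth Kunen, \emph{Set theory. An introduction to independence proofs}, North-Holland, Amsterdam, 1980.

\bibitem{Luecke}
Philipp L\"ucke, \emph{Weak compactness cardinals for strong logics and subtlety properties of the class of ordinals}, arXiv:2411.17568.

\bibitem{Magidor}
Menachem Magidor, \emph{On the role of supercompact and extendible cardinals in logic}, Israel J. Math. \textbf{10} (1971), 147--157.

\bibitem{Makowsky}
Johann A. Makowsky, \emph{Vop\v{e}nka's principle and compact logics}, J. Symbolic Logic \textbf{50} (1985), no.~1, 42--48.

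\bibitem{Matet}
Pierre Matet, \emph{Some aspects of $n$-subtlety}, Z. Math. Logik Grundlag. Math. \textbf{34} (1988), no.~2, 189--192.

\bibitem{Todorcevic}
Stevo Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\end{thebibliography}

\end{document}
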